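\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{\bf Exact Decoupled Stars in Self-interacting Brans-Dicke Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an exact gravitational decoupling of static spheres in
self-interacting Brans-Dicke theory. The temporal and spatial metric
components of a general relativistic seed are deformed by a rotation
through a position-dependent angle. The field and wave equations
then split into the Einstein equations for the seed and a
first-order system for the deformation. This holds for every
potential and yields every regular solution in which gravity is
attractive. For physically acceptable seeds with
$\rho>p_r+2p_\perp$ and every coupling $\omega>-3/2$, we prove that
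the scheme produces asymptotically flat stars with decreasing
density and pressures which obey the energy and causality
conditions. Without a potential, the whole spacetime is given by
quadratures. For a massive field, the scalar decays exponentially.
In that case every such seed is allowed if the field is light, and
explicit inequalities on the seed allow every mass. We verify the
hypotheses for isotropic and anisotropic Tolman IV seeds on
intervals of the decoupling parameter. No numerical integration is
used.
\end{abstract}
{\bf Keywords:} Brans-Dicke theory; Gravitational decoupling; Exact
solutions; Anisotropic stars.\\
{\bf PACS:} 04.50.Kd; 04.20.Jb; 04.40.Dg

\section{Introduction}

Exact stellar interiors show how matter and geometry are related in
strong gravitational fields. In general relativity (GR), Tolman
\cite{Tol} derived several perfect fluid spheres, and Lake
\cite{Lake} gave an algorithm which generates all of them. However,
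few of the known solutions pass the basic physical tests \cite{DL}.
Dense matter may also have unequal radial and tangential pressures.
Bowers and Liang \cite{BL} studied the effect of this anisotropy on
equilibrium, and Herrera et al. \cite{HOD} found generating
functions for anisotropic spheres.

Gravitational decoupling builds new solutions by deforming a known
one, called the seed. Ovalle et al. \cite{O18} deformed the radial
metric component of Tolman IV and obtained anisotropic stars. Ovalle
\cite{O19} then introduced the extended scheme, in which the
temporal component is deformed as well. Recently, Pradhan et al.
\cite{Pra} gave a closed-form deformation for a whole family of
seeds in GR.

In Brans-Dicke (BD) theory \cite{BD}, the gravitational constant is
replaced by a scalar field, which must satisfy its own wave
equation. The vacuum is well understood. Buchdahl \cite{B59,B72} and
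Janis et al. \cite{JRW} generated static solutions with a scalar
field from those of GR, by a rotation through a constant angle.
Pereira et al. \cite{PLM} extended this to several scalar fields.
Interiors are harder. The exact solutions of Bruckman and Kazes
\cite{BK} are singular at the center. Yazadjiev \cite{Yaz} found a
regular star by applying a constant rotation to the interior
Schwarzschild metric, but it belongs to a specially chosen
scalar-tensor theory and not to BD gravity. Chauvineau and Nguyen
\cite{CN} expressed the BD exterior through integrals over the star,
leaving the interior undetermined. In self-interacting BD (SBD)
theory and related theories, where the scalar has a potential, stars
with the correct exterior have been computed numerically \cite{Sta}.

Sharif and Majid \cite{SM} applied extended decoupling to SBD
gravity with Tolman IV and Krori-Barua seeds. They integrated the
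wave equation numerically and examined the models graphically for
one star, two values of the BD coupling and three values of the
decoupling parameter. Some of these choices gave acceptable
behavior. Their exterior is the Schwarzschild metric, which does not
describe a star with a non-constant exterior scalar field. Further
decoupled models were studied in \cite{SM2,Bam}. To our knowledge,
no earlier construction gives regular BD or SBD stars for which the
field equations, the matching and the physical conditions are all
established analytically.

The aim of this paper is to provide such a construction. The main
idea is to let the angle of Buchdahl's rotation depend on position.
The variation of the angle enters the density gradient as minus a
perfect square, and this is why causality survives at any coupling.
Section \textbf{2} presents the field equations, which are decoupled
in section \textbf{3} (Theorem \ref{T1}). In section \textbf{4}, we
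construct acceptable stars for a vanishing potential (Theorem
\ref{T2}) and for a massive scalar field (Theorem \ref{T3}), and we
apply the results to Tolman IV. The last section collects the
results and their limitations.

\section{Self-interacting Brans-Dicke Theory}

We use the signature $(-,+,+,+)$ and units $8\pi G_0=1$. The action
is
\begin{equation}
S=\frac12\int\sqrt{-g}\left(\Psi\mathcal{R}
-\frac{\omega}{\Psi}\nabla^\gamma\Psi\nabla_\gamma\Psi
-V(\Psi)\right)d^4x+S_m ,
\end{equation}
where $\Psi>0$, $V$ is smooth and $\omega>-3/2$. The matter has
density $\rho$, radial pressure $p_r$ and tangential pressure
$p_\perp$. We define
\begin{gather*}
P=p_r+2p_\perp,\qquad T=\rho-P,\qquad \Delta=p_\perp-p_r,\\
a=(2\omega+3)^{-1/2},\qquad \Psi=e^{-2a\varphi},\qquad
W=\Psi V_\Psi,\qquad X=W-2V,
\end{gather*}
where $V_\Psi=dV/d\Psi$. In terms of the Einstein frame metric
$\tilde g_{\gamma\delta}=\Psi g_{\gamma\delta}$, the field and wave
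equations take the standard form
\begin{equation}
\tilde G_{\gamma\delta}=\frac{T_{\gamma\delta}}{\Psi}
+2\varphi_{,\gamma}\varphi_{,\delta}
-\tilde g_{\gamma\delta}\left((\tilde\nabla\varphi)^2+\frac{V}{2\Psi^2}\right),
\qquad \tilde\Box\varphi=\frac{a(T-X)}{2\Psi^2}.
\end{equation}
All densities and pressures below are those of the physical (Jordan)
frame.

Every static spherical metric can be written in Buchdahl coordinates
\cite{BV} as
\begin{equation}\label{met}
ds^2=\frac1\Psi\left[-e^{2\nu(l)}dt^2
+e^{-2\nu(l)}\left(dl^2+\sigma^2(l)\,dS^2\right)\right],
\end{equation}
where $dS^2$ is the metric of the unit sphere. With
$\chi=e^{-2\nu}\Psi^{-2}$ and a prime for $d/dl$, the equations
become
\begin{align}
\frac{\sigma'^2-1}{\sigma^2}-\nu'^2-\varphi'^2
&=\chi\left(p_r-\tfrac12V\right),\label{f1}\\
\frac{\sigma''}{\sigma}+\nu'^2+\varphi'^2
&=\chi\left(p_\perp-\tfrac12V\right),\label{f2}\\
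(\sigma^2\nu')'&=\tfrac12\sigma^2\chi\,(\rho+P-V),\label{f3}\\
(\sigma^2\varphi')'&=\tfrac12a\sigma^2\chi\,(\rho-P-X).\label{f4}
\end{align}
Conservation of matter follows from these by the Bianchi identity.
The center $l=0$ is regular if $\nu$, $\varphi$ and $\sigma/l$ are
smooth functions of $l^2$ and $\sigma'(0)=1$. At the surface, we
require $\sigma,\nu,\varphi$ and their first derivatives to be
continuous. By Eq.(\ref{f1}), the surface is then a zero of $p_r$.

\section{Gravitational Decoupling}

As the seed, we take a regular solution of GR, isotropic or not,
\begin{equation}\label{seedm}
d\bar s^2=-e^{2\mu}dt^2+e^{-2\mu}(dl^2+\sigma^2dS^2)
=-e^{2\mu}dt^2+e^{2\lambda}dr^2+r^2dS^2 .
\end{equation}
The second form holds where $r=\sigma e^{-\mu}$ increases, and then
$e^{-\lambda}=\sigma'-\sigma\mu'$ and $dl=e^{\mu+\lambda}dr$. We
assume that gravity is attractive, i.e., $\mu''(0)>0$ and $\mu'>0$
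for $l>0$. Bars denote the matter variables of the seed. With
$K=\sigma^2\mu'$, the first set of equations is
\begin{equation}\label{seed}
\frac{\sigma'^2-1}{\sigma^2}-\mu'^2=e^{-2\mu}\bar p_r,\quad
\frac{\sigma''}{\sigma}+\mu'^2=e^{-2\mu}\bar p_\perp,\quad
K'=\tfrac12\sigma^2e^{-2\mu}(\bar\rho+\bar P).
\end{equation}

We keep $\sigma(l)$ and share the gradient of $\mu$ between $\nu$
and $\varphi$ by setting
\begin{equation}\label{rot}
\nu'=\mu'\cos\beta(l),\qquad \varphi'=\mu'\sin\beta(l).
\end{equation}
The following abbreviations are used throughout:
\begin{gather*}
n=\cos\beta,\qquad \epsilon=a\sin\beta,\qquad w=n+\epsilon,\qquad
h=1-n+\epsilon,\\
\Omega=\Psi^2e^{2(\nu-\mu)},\qquad Y=W/\Omega,\qquad \Gamma=e^\mu\mu'.
\end{gather*}
Up to constant factors, Eq.(\ref{rot}) multiplies the temporal part
of (\ref{seedm}) by $e^{2\int(w-1)d\mu}$ and its spatial part by
$e^{2\int h\,d\mu}$. It is thus an extended geometric deformation.

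Since $\nu'^2+\varphi'^2=\mu'^2$ and $\chi\Omega=e^{-2\mu}$,
Eqs.(\ref{f1}) and (\ref{f2}) are equivalent to
\begin{equation}\label{pp}
p_i=\Omega\bar p_i+\tfrac12V,\qquad i=r,\perp .
\end{equation}
The left sides of Eqs.(\ref{f3}) and (\ref{f4}) are $(K\cos\beta)'$
and $(K\sin\beta)'$. We subtract the second equation from $a$ times
the first, which eliminates $\rho$. Using
$P=\Omega\bar P+\frac32V$ and integrating from the center, we obtain
\begin{equation}\label{qq}
a\cos\beta-\sin\beta=aq,\qquad q=\frac JK,\qquad
J=\int_0^l\sigma^2e^{-2\mu}\left(\bar P+\tfrac12Y\right)dl .
\end{equation}
For $q^2<1+a^{-2}$, this fixes $\beta$ on the branch
$w=\sqrt{1+a^2-a^2q^2}>0$. Next, $\cos\beta$ times Eq.(\ref{f3})
plus $\sin\beta$ times Eq.(\ref{f4}) has left side $K'$. Hence
\[
\Omega(\bar\rho+\bar P)=w\rho+(n-\epsilon)P-nV-\epsilon X,
\]
which gives
\begin{equation}\label{rho}
\rho=\frac{\Omega}{w}\left(\bar\rho+h\bar P+\epsilon Y\right)-\tfrac12V .
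\end{equation}
The two combinations have determinant $w\ne0$, so no equation has
been lost.

Equations (\ref{rot}) and (\ref{qq}) form the second set. Near the
center, $q$ is the average of $(2\bar P+Y)/(\bar\rho+\bar P)$ with
the positive weight $K'$. Averaging is bounded in the supremum norm
and preserves differentiability in $l^2$. Picard iteration therefore
gives a unique regular solution for any $\nu(0),\varphi(0)$ with
$q(0)^2<1+a^{-2}$, and it depends continuously on these data.

The steps can be reversed. Consider a regular SBD solution whose
potential $\xi=\nu+a\varphi=\frac12\ln|g_{tt}|$ has $\xi''(0)>0$ and
$\xi'>0$ for $l>0$. Define $\mu'=(\nu'^2+\varphi'^2)^{1/2}$, define
$\beta$ by Eq.(\ref{rot}), and define the seed matter by
Eq.(\ref{seed}). This seed is regular and $w=\xi'/\mu'>0$, so the
calculation above applies. We have proved the following.

\begin{theorem}\label{T1}
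For every $\omega>-3/2$ and every potential, a GR seed and a
solution of Eqs.(\ref{rot}), (\ref{qq}) define an exact solution of
Eqs.(\ref{f1})-(\ref{f4}), with matter given by Eqs.(\ref{pp}) and
(\ref{rho}). Every regular static spherical SBD solution with
attractive gravity arises in this way. The anisotropy is
$\Delta=\Omega\bar\Delta$, so perfect fluids correspond to perfect
fluids.
\end{theorem}

\section{Anisotropic Solutions}

A dot will denote $d/d\mu$. We call a star \emph{acceptable} if,
from the center to the surface,
\begin{equation}\label{acc}
\rho>p_\perp\ge p_r\ge0,\qquad \dot\rho<\dot p_i<0\quad(i=r,\perp).
\end{equation}
The density and pressures then decrease outward, and the null, weak,
strong and dominant energy conditions hold. The squared sound speeds
$v_i^2=dp_i/d\rho$ lie in $(0,1)$. Consequently
$|v_\perp^2-v_r^2|<1$, which is the form of Herrera's cracking test
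\cite{Her} used in \cite{SM}.

Let $\bar p_r$ be positive at the center, with first zero $l_0$. We
call the seed \emph{admissible} if, on some interval $[0,l_1]$ with
$l_1>l_0$, the radius $r$ increases and
\begin{equation}\tag{A}
\bar\Delta\ge0,\qquad \bar T>0,\qquad
\dot{\bar\rho}<\dot{\bar p}_i<0 .
\end{equation}
The formulas of the seed are continued past $l_0$ because the term
$V/2$ in Eq.(\ref{pp}) moves the surface outward. We set
\[
\eta=\min\left\{\frac14,\frac{1}{2\omega+4}\right\}.
\]
The next lemma transfers the physical conditions from the seed to
the deformed star.

\begin{lemma}\label{L}
Let the seed be admissible. On $[0,\ell]\subset[0,l_1]$, suppose
that $V,X,X_\Psi\ge0$, $0\le q\le1$, $p_r\ge0$, and
\begin{gather}
2\eta Y<\dot{\bar p}_i-\dot{\bar\rho},\tag{B}\\
\bar\rho-\bar\Delta>4|\bar p_r|\quad\text{and}\quad
\dot{\bar p}_i<2\bar p_i\quad\text{wherever } l>l_0.\tag{C}
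\end{gather}
Then $\dot\rho<\dot p_i<0$ on $[0,\ell]$. The areal radius
increases, and the compactness is nowhere larger than that of the
seed. If $p_r(\ell)=0$, the star is acceptable.
\end{lemma}

\begin{proof}
The range of $q$ means $0\le\beta\le\arctan a$. Thus $0<n\le1$,
$\epsilon\ge0$, $h\ge0$ and $h\ge w-1$. Also
$\epsilon(n-\epsilon)\le\eta$, because
$\epsilon(n-\epsilon)\le n^2/4$ and, for $a\le1$,
$\epsilon n\le a^2/(1+a^2)=1/(2\omega+4)$. Put
$\kappa=2(1-n)+4\epsilon$. From Eq.(\ref{rot}) and
$\Psi W_\Psi=2W+\Psi X_\Psi$, we have
\begin{equation}\label{dots}
\dot\Psi=-2\epsilon\Psi,\qquad \dot\Omega=-\kappa\Omega,\qquad
\dot V=-2\epsilon W,\qquad \dot W\le-4\epsilon W .
\end{equation}
For $l\ge l_0$, the inequalities $p_r\ge0$ and $W\ge2V$ give
\begin{equation}\label{Y4}
Y\ge4|\bar p_r| .
\end{equation}

\emph{Pressures.} Equation (\ref{pp}) yields
$\dot p_i=\Omega(\dot{\bar p}_i-\kappa\bar p_i-\epsilon Y)$, which
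is negative if $\bar p_i\ge0$. If $\bar p_i<0$, then
$|\bar p_i|\le|\bar p_r|$. By (\ref{Y4}) and (C),
$\dot p_i\le\Omega(\dot{\bar p}_i+2(1-n)|\bar p_i|)<0$.

\emph{Variation of the angle.} We write Eq.(\ref{rho}) as
\[
\rho=\frac\Omega w\left[\bar\rho+\bar P+\epsilon(2\bar P+Y)\right]
-\Omega\bar P-\tfrac12V
\]
and set $D=2\bar P+Y-q(\bar\rho+\bar P)$. We have
$\partial_\beta w=aq$, $\partial_\beta\epsilon=an$ and
$nw-\epsilon q=1$. Hence $\partial_\beta\rho=a\Omega D/w^2$. On the
other hand, Eq.(\ref{qq}) gives $\dot q=D/(2\Gamma^2)$ and
$\dot\beta=-a\dot q/w$. Therefore
\begin{equation}\label{sq}
\dot\beta\,\partial_\beta\rho=-\frac{a^2\Omega D^2}{2w^3\Gamma^2}\le0 .
\end{equation}

\emph{Causality.} With $B_i=\bar\rho+h\bar P-w\bar p_i$, we have
\begin{equation}\label{diff}
\rho-p_i=\frac{\Omega B_i+\epsilon W}{w}-V .
\end{equation}
We differentiate this using (\ref{dots}) and (\ref{sq}). Since
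$h\dot{\bar P}\le h\dot{\bar p}_i\le(w-1)\dot{\bar p}_i$, the result
is
\begin{equation}\label{key}
\frac w\Omega(\dot\rho-\dot p_i)\le
\dot{\bar\rho}-\dot{\bar p}_i-\kappa B_i+2\epsilon(n-\epsilon)Y .
\end{equation}
For $l\le l_0$, we have $B_i\ge\bar\rho-\bar p_i>0$. For $l>l_0$,
condition (C) gives
\begin{equation}\label{Bb}
B_r\ge B_\perp=\bar\rho+(3-4n+2\epsilon)\bar p_r+(2-3n+\epsilon)\bar\Delta
>(1+4n-2\epsilon)|\bar p_r| .
\end{equation}
If $\epsilon\le n$, then $B_i>0$ and the right side of (\ref{key})
is negative by (B). If $\epsilon>n$ and $l\le l_0$, its last two
terms are non-positive. If $\epsilon>n$ and $l>l_0$, then by
(\ref{Y4}) and (\ref{Bb}) their sum is at most
\[
-\left[\kappa(1+4n-2\epsilon)+8\epsilon(\epsilon-n)\right]|\bar p_r|
=-\left[12n\epsilon+2(1-n)(1+4n)\right]|\bar p_r|\le0 .
\]
Thus $\dot\rho<\dot p_i$ in every case.

\emph{Energy conditions.} If $p_r(\ell)=0$, then
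$V=2\Omega|\bar p_r|$ at $\ell$. Equation (\ref{diff}), with
(\ref{Y4}) and the bounds on $B_\perp$, gives
$w(\rho-p_\perp)>\Omega(1+2n)|\bar p_r|\ge0$ there. As
$\rho-p_\perp$ decreases outward, it is positive throughout.
Moreover, $\Delta=\Omega\bar\Delta\ge0$.

\emph{Compactness.} The areal radius is
$R=\Psi^{-1/2}\sigma e^{-\nu}$. Its derivative with respect to
proper distance is
\[
\sigma'-\sigma\nu'+a\sigma\varphi'=e^{-\lambda}+h\sigma\mu'\ge e^{-\lambda}>0.
\]
Hence the compactness $u=\frac12(1-|\nabla R|^2)$ is at most
$\frac12(1-e^{-2\lambda})$.
\end{proof}

\subsection{Case I: Vanishing Potential}

For $V=0$, we have $Y=0$ and the second set can be integrated.
Equation (\ref{qq}) becomes
\begin{equation}\label{quad}
q(r)=\frac{2\int_0^r r^2e^{\mu+\lambda}\bar P\,dr}
{\int_0^r r^2e^{\mu+\lambda}(\bar\rho+\bar P)\,dr},
\end{equation}
and the remaining functions are
\begin{equation}\label{quad2}
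n=\frac{w+a^2q}{1+a^2},\quad \epsilon=\frac{a^2(w-q)}{1+a^2},\quad
\nu=\int n\,d\mu,\quad \ln\Psi=-2\int\epsilon\,d\mu .
\end{equation}
We cut the seed at $l_0$ and continue it by the Schwarzschild metric
$e^{2\mu}=F=1-2\bar M/r$. The constants are chosen so that $\nu=0$
and $\Psi=1$ at infinity.

\begin{theorem}\label{T2}
Let $V=0$ and $\omega>-3/2$. For every admissible seed,
Eqs.(\ref{quad}) and (\ref{quad2}) define a regular, acceptable and
asymptotically flat BD star. Its exterior is
\begin{equation}\label{ext}
ds^2=-F^{w}dt^2+F^{h}\left(\frac{dr^2}{F}+r^2dS^2\right),\qquad
\Psi=F^{-\epsilon},
\end{equation}
where $w$, $h$ and $\epsilon$ take their surface values.
\end{theorem}

\begin{proof}
Since $0\le\bar P<\bar\rho$ and $\bar P(0)>0$, Eq.(\ref{quad}) gives
$0<q<1$. By Eq.(\ref{pp}), the surface is at $l_0$. Condition (B)
follows from (A), and (C) is empty, so Lemma \ref{L} applies. The
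angle $\beta$ is continuous across the surface, and hence the
matching conditions hold. Outside, $J$ and $K$ are constant. Then
$\beta$ is constant, and Eq.(\ref{quad2}) gives (\ref{ext}).
\end{proof}

The metric (\ref{ext}) is the Brans class I solution \cite{Bra}. The
Keplerian mass is $w\bar M$, and the surface redshift is
$F^{-w/2}-1$ with $F$ evaluated at the surface. For small $q$, the
Eddington parameter $(n-\epsilon)/w$ tends to the familiar value
$(\omega+1)/(\omega+2)$.

\subsection{Case II: Massive Scalar Field}

We now consider potentials which satisfy
\begin{equation}\tag{V}
V(1)=V_\Psi(1)=0,\qquad V_{\Psi\Psi}(1)>0,\qquad
X_\Psi\ge0\ \text{ for }\Psi\ge1 .
\end{equation}
Examples are $\frac12m^2(\Psi-1)^2+b(\Psi-1)^4$ with $b\ge0$, and
$\frac12m^2\Psi^2\ln^2\Psi$. Since $(V_\Psi/\Psi)_\Psi=X_\Psi/\Psi^2$,
the functions $V,X,W$ are positive for $\Psi>1$, and $W$ increases
without bound. We normalize the seed by $\mu(0)=0$ and the
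deformation by $\Omega(0)=1$. The only remaining constant is the
central value $\Psi_c$.

\begin{theorem}\label{T3}
Let $\omega>-3/2$, and assume one of the following.
\begin{itemize}
\item[(a)] \emph{Arbitrary mass.} The potential satisfies (V). The
seed satisfies (A) and (C) on $[0,l_1]$, where $l_1$ is the first
zero of $\bar p_r+\Gamma^2/(2\omega+4)$. On this interval,
\begin{equation}\tag{D}
\dot{\bar T}<0,\qquad
\dot{\bar p}_i-\dot{\bar\rho}>2\eta\,\bar T(0)\,e^{2\mu}.
\end{equation}
\item[(b)] \emph{Light field.} The seed is admissible and
$V=m^2V_1$, where $V_1$ satisfies (V) and $m>0$ is sufficiently
small.
\end{itemize}
Then there is a $\Psi_c>1$ for which Theorem \ref{T1} gives a
regular, acceptable star that matches an asymptotically flat SBD
vacuum of positive mass. The field $\Psi$ decreases strictly and
tends to $1$ exponentially.
\end{theorem}

\begin{proof}
We use the overshoot-undershoot method \cite{Col} and begin with (a).
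Define $\Psi_*>1$ by $W(\Psi_*)=\bar T(0)$, and take
$1<\Psi_c<\Psi_*$. Then $q(0)<1$, because
\begin{equation}\label{KJ}
(K-J)'=\tfrac12\sigma^2e^{-2\mu}(\bar T-Y).
\end{equation}
We follow the interior solution up to the first zero of $p_r$. From
there we continue with the vacuum form of Eqs.(\ref{f2})-(\ref{f4}),
keeping $\sigma,\nu,\varphi$ continuously differentiable. The
constraint (\ref{f1}) holds at the surface and is preserved by these
equations. Put
\[
\Pi=\varphi'^2-\tfrac12\chi V .
\]
We stop at the first point $\ell\le\infty$ at which one of the
following conditions fails:
\begin{itemize}
\item $\Psi>1$;
\item $q<1$ and $l<l_1$, in the star;
\item $\Pi>0$, at the surface and outside.
\end{itemize}

\emph{Step 1: interior estimates.} By Eq.(\ref{seed}),
$\sigma'^2=1+\sigma^2e^{-2\mu}(\bar p_r+\Gamma^2)$. Thus
$\sigma'>1$ on $(0,l_1]$. As $Y\ge0$ and
$\bar P\ge\frac32(\bar p_r+\bar p_\perp)$, the first two equations
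in (\ref{seed}) give
\[
J\ge\tfrac32\int_0^l\left[(\sigma\sigma')'-1\right]dl
=\tfrac32(\sigma\sigma'-l)>0 .
\]
So $0<q\le1$, and the interior solution cannot break down. The
function $e^{-2\mu}Y=e^{-2\nu}V_\Psi/\Psi$ is non-increasing, whence
\begin{equation}\label{Yb}
Y\le e^{2\mu}W(\Psi_c).
\end{equation}
Therefore (D) implies (B), and Lemma \ref{L} applies. In particular,
the surface is a simple zero of $p_r$ and depends continuously on
$\Psi_c$. At the surface,
\begin{equation}\label{Pis}
\Pi=e^{-2\mu}\left(\bar p_r+\Gamma^2\sin^2\beta\right),\qquad
\sin^2\beta<\frac1{2\omega+4}.
\end{equation}

\emph{Step 2: exterior estimates.} In vacuum,
Eqs.(\ref{f1})-(\ref{f4}) give
\begin{gather}
\sigma'^2=1+\sigma^2(\nu'^2+\Pi),\qquad
\left[\sigma^2(\sigma'^2-1)\right]'=-2\sigma^3\sigma'\chi V,\label{e1}\\
(e^{2\nu}\Pi)'=-2e^{2\nu}\varphi'^2\left(\frac{2\sigma'}{\sigma}-\nu'\right).\label{e2}
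\end{gather}
Before $\ell$, it follows that $\sigma'\ge1$ and
$\sigma'>\sigma|\nu'|$. Moreover, $\sigma^2(\sigma'^2-1)$ is
non-increasing and bounds $(\sigma^2\nu')^2$. The quantity
$\sigma^2\varphi'$ is positive because $\Pi>0$, and it is
non-increasing by Eq.(\ref{f4}). Hence
\begin{equation}\label{dec}
\nu'=O(\sigma^{-2}),\qquad \varphi'=O(\sigma^{-2}),\qquad
\sigma'=1+O(\sigma^{-2}).
\end{equation}
The exterior solution therefore extends to $\ell$ when $\ell$ is
finite.

\emph{Step 3: two open sets.} Let $\mathcal O$ be the set of
$\Psi_c$ with $\ell<\infty$ and $\Psi(\ell)=1$. Let $\mathcal U$ be
the set with $\ell<\infty$ and $\Psi(\ell)>1$.

For $\Psi_c\in\mathcal O$, we claim that $\varphi'(\ell)>0$.
Otherwise, if $\ell$ is in the star, $K-J$ would vanish there with
positive derivative by Eq.(\ref{KJ}), although it was positive just
before. If $\ell$ is outside, uniqueness would give
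$\varphi\equiv0$ in the exterior, which is impossible. The other
conditions hold strictly at $\ell$. Indeed, $V=0$ there, which gives
$\ell\le l_0$ in the star and $\Pi=\varphi'^2$ outside. The crossing
of $\Psi=1$ is thus transversal, and $\mathcal O$ is open.

For $\Psi_c\in\mathcal U$, there are three possibilities.
\begin{itemize}
\item[(i)] $p_r(\ell)>0$ and $\ell=l_1$. Nearby solutions also stop
at or before $l_1$.
\item[(ii)] $p_r(\ell)>0$, $\ell<l_1$ and $q(\ell)=1$. Then
$\beta(\ell)=0$, so $\dot Y(\ell)=0$. If $(K-J)'$ vanished at $\ell$,
Eq.(\ref{KJ}) and $\dot{\bar T}<0$ would give $(K-J)''<0$. Then
$K-J$ would be negative just before $\ell$, a contradiction. So
$K-J$ changes sign at $\ell$.
\item[(iii)] $\ell$ is at the surface or outside. Then
$\Pi(\ell)\le0$, since by Eq.(\ref{Pis}) a surface with $q=1$ or
$l=l_1$ has $\Pi<0$. If $\Pi(\ell)=0$, then $\varphi'\neq0$ because
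$V>0$, and Eq.(\ref{e2}) makes $\Pi$ negative just after $\ell$.
\end{itemize}
In each case, nearby solutions stop while $\Psi>1$. Hence
$\mathcal U$ is open.

\emph{Step 4: choice of $\Psi_c$.} For $\Psi_c=1$, we have $q(0)<1$,
so $\Psi<1$ at small $l>0$. By continuity, values slightly above $1$
belong to $\mathcal O$. For $\Psi_c=\Psi_*$, we have $q(0)=1$, so
$\beta=O(l^2)$ and $Y=\bar T(0)+O(l^4)$. Since $\dot{\bar T}(0)<0$,
Eq.(\ref{KJ}) makes $K-J$ negative at small $l>0$. Values slightly
below $\Psi_*$ therefore belong to $\mathcal U$. An interval is not
the union of two disjoint non-empty open sets, so some $\Psi_c$ has
$\ell=\infty$. This solution has a surface before $l_1$ and is
acceptable by Lemma \ref{L}.

\emph{Step 5: behavior at infinity.} If $\ell=\infty$, then $\nu$
and $\varphi$ converge by (\ref{dec}). From $\chi V<2\varphi'^2$, we
get $\Psi\to1$. After a constant rescaling of $t$ and $l$, the
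metric is asymptotically flat. The positive function $\psi=-\varphi$
satisfies $(\sigma^2\psi')'=\sigma^2U\psi$, where
$U\to a^2\chi(\infty)V_{\Psi\Psi}(1)>0$. For $0<k^2<U(\infty)$ and
$k>0$, the function $e^{-kl}$ is a supersolution at large $l$. The
maximum principle gives $\psi=O(e^{-kl})$.

In the Einstein frame, the areal radius increases because
$\sigma'>\sigma\nu'$. The total energy density is non-negative, and
positive in the star. The Misner-Sharp mass therefore increases to a
positive limit, which is finite by (\ref{dec}). As $\Psi-1$ decays
exponentially, this is also the mass of the physical metric. Part
(a) follows.

\emph{Step 6: light fields.} For (b), take $l_1$ so close to $l_0$
that (C) holds and $\bar p_r+\Gamma^2>0$ on $(0,l_1]$. This is
possible by (A). We now define
\[
\ln\Psi_*=1+2a\left(\mu(l_1)+\max_{[0,l_1]}\frac K\sigma\right).
\]
For small $m$ and all $\Psi_c<\Psi_*$, the bound (\ref{Yb}) implies
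(B), $Y<\bar T$ and $Y<4|\bar p_r(l_1)|$. Then $q<1$ by
Eq.(\ref{KJ}). Also $p_r\le\Omega(\bar p_r+Y/4)$, so the solution
cannot reach $l_1$ inside the star. Stops at $q=1$ or $l=l_1$ do not
occur, and Steps 1, 2, 3 and 5 apply as before. Values of $\Psi_c$
near $1$ again lie in $\mathcal O$.

Inside the star, $\varphi$ grows by at most $\mu(l_1)$. Outside,
Step 2 shows that it grows by at most the surface value of
$\sigma\varphi'\le K/\sigma$. For $\Psi_c$ near $\Psi_*$, the field
can therefore neither reach nor approach $1$. These values lie in
$\mathcal U$, and the conclusion follows as in Step 4.
\end{proof}

The potential $V=\frac12m^2\Psi^2$ used in \cite{SM} does not satisfy
(V). It has $X\equiv0$, so it gives the field no mass, and it acts
as a cosmological constant in the Einstein frame. No asymptotically
flat exterior exists for it. Nevertheless, Lemma \ref{L} and the
interior estimates of Steps 1 and 6 apply to it without the
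condition $\Psi>1$. When $m\Psi_c$ is small, every admissible seed
thus gives an acceptable interior in that theory too, matched to an
exact vacuum solution near the surface.

\subsection{Application to Tolman IV}

We take the family which Ovalle et al. \cite{O18} obtained from
Tolman IV through the mimic constraint on pressure. We measure
lengths in units of the Tolman IV scale and put $y=r^2$. The surface
of the seed is at $y=x$, and we write
\[
z=1+2y,\qquad c=1+2x,\qquad N=1+3x .
\]
With decoupling parameter $\alpha$, the seed is
\begin{gather*}
e^{2\mu}=1+y,\qquad e^{-2\lambda}=\frac{(1+y)(1+y\bar p_r)}{1+3y},\\
\bar p_r=\frac{3(1-\alpha)(x-y)}{Nz},\qquad
\bar\Delta=\frac{3\alpha y}{(1+3y)^2},\\
\bar\rho=\frac{3(1-\alpha)}{2N}\left(1+\frac cz+\frac{2c}{z^2}\right)
+\frac{6\alpha(1+y)}{(1+3y)^2}.
\end{gather*}
Its surface compactness is $\bar u=x/N$, and $\alpha=0$ gives Tolman
IV itself.

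\begin{corollary}\label{C}
Let $0\le\alpha<\alpha_*=(1+2x)/(2+5x)$. This seed generates a
regular, acceptable and asymptotically flat star, with $u<3/8$
throughout its interior, in each of the following cases:
\begin{itemize}
\item[(i)] $\bar u<7/23$, any $\omega>-3/2$, and $V=0$ or a light
field;
\item[(ii)] $\bar u\le4/29$, any $\omega>-3/2$, and any potential
satisfying (V);
\item[(iii)] $\bar u\le6/23$, $\omega\ge9$, $\alpha\ge1/3$, and any
potential satisfying (V).
\end{itemize}
\end{corollary}

\begin{proof}
The three bounds on $\bar u$ mean $x<7/2$, $x\le4/17$ and $x\le6/5$.
Put $\tau=\alpha N/((1-\alpha)c)$. The range of $\alpha$ means
$0\le\tau<1$, and it implies $\alpha<1/2$. A dot equals
$2(1+y)\,d/dy$. Direct calculation gives
\begin{gather}
\frac{d\bar p_r}{dy}=-\frac{3(1-\alpha)c}{Nz^2},\qquad
\frac{d\bar p_\perp}{dy}=-\frac{3(1-\alpha)c}{N}
\left(\frac1{z^2}-\frac{\tau(1-3y)}{(1+3y)^3}\right),\label{t1}\\
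\frac{d}{dy}(\bar p_i-\bar\rho)\ge\frac{12(1-\alpha)c}{Nz^3}
+\frac{\alpha(30+9y)}{(1+3y)^3},\label{t2}\\
\bar T=\frac{1-\alpha}{N}\left(6-\frac{3c(z-1)}{z^2}\right)
+\frac{6\alpha}{(1+3y)^2}.\label{t3}
\end{gather}
Both derivatives in (\ref{t1}) are negative. Since
$(z-1)/z^2\le1/4$, we have $\bar T>0$ for $x<7/2$. Thus (A) holds,
and Theorems \ref{T2} and \ref{T3}(b) give the stars in (i).

Next, we have the identities
\begin{equation}\label{t4}
\bar p_r+\Gamma^2=\frac1y\left(\frac{e^{-2\lambda}z^2}{(1+y)^2}-1\right)
=\frac1{1+y}\left(\frac{(1-\alpha)(3x-2y)}{N}+\frac{\alpha y}{1+3y}\right).
\end{equation}
While this is non-negative, $e^{-2\lambda}>1/4$, which gives $u<3/8$
by Lemma \ref{L}. It eventually becomes negative. Hence the point
$l_1$ of Theorem \ref{T3}(a) exists, say at $y=y_1$, and on
$[0,y_1]$
\begin{equation}\label{t5}
(2y-3x)(1+3y)\le\tau cy .
\end{equation}
On $[x,y_1]$, we also have
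\begin{equation}\label{t6}
(2\omega+4)|\bar p_r|\le\Gamma^2\le\frac{y}{(1+y)(1+3y)} .
\end{equation}

We now check (C), assuming $y_1\le3/2$. First,
\[
\bar\rho+\bar p_r-\bar\Delta=(1-\alpha)\frac{3c(z+1)}{Nz^2}
+\alpha\frac{6+3y}{(1+3y)^2}.
\]
As $3c>2N$ and $y\le3/2$, both fractions exceed
$3y/((1+y)(1+3y))$, which is at least $3|\bar p_r|$. This is the
first part of (C). Inequality (\ref{t5}) implies $(y-x)z\le cy$, and
so
\begin{align*}
(1+y)\frac{d\bar p_r}{dy}-\bar p_r&\le-\frac{3(1-\alpha)c}{Nz^2},\\
(1+y)\frac{d\bar\Delta}{dy}-\bar\Delta
&=\frac{3\alpha(1-3y-6y^2)}{(1+3y)^3}\le\frac{3\tau(1-\alpha)c}{Nz^2}.
\end{align*}
The first expression and the sum of the two are negative. This is
the second part of (C).

By (\ref{t2}), (\ref{t3}) and $\bar T(0)=6(1-\alpha)/N+6\alpha$,
condition (D) follows from
\begin{equation}\label{t7}
(2y-1)\left(\frac{1+3y}{z}\right)^3<6\tau,\qquad
\eta z^3<2c,\qquad \eta(1+3y)^3<5+\tfrac32y .
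\end{equation}

In case (ii), inequality (\ref{t5}) fails at $y=1/2$. Hence
$y_1<1/2$, and (\ref{t7}) holds because $\eta\le1/4$.

In case (iii), $\eta\le1/22$. On $[x,y_1]$, we use (\ref{t6}) with
$1-\alpha>1/2$, $N\le1+3y$ and $z\le2(1+y)$ to get $y-x\le2y/33$.
Hence $y<1.28$ and $x>0.93y$ on $[0,y_1]$. Moreover,
$6\tau\ge3N/c>3$. For $y\le1$, the left side of the first inequality
in (\ref{t7}) is at most $64/27$. For $1<y<1.28$, it is below $3.93$,
while $x>0.93$ gives $3N/c>3.97$. The second inequality follows from
$c>0.93z$ and $z<3.56$. The third holds at $y=0$ and $y=1.28$, and
hence in between by convexity. Theorem \ref{T3}(a) now gives (ii)
and (iii).
\end{proof}

The bound $\alpha_*$ cannot be raised uniformly in $\omega$. For
$\alpha_*<\alpha<1$, Eq.(\ref{t1}) gives $\dot{\bar p}_\perp(0)>0$.
When $V=0$ and $\omega$ is large, $\kappa$ is small, and so
$\dot p_\perp(0)>0$ as well. Case (iii) contains both couplings used
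in \cite{SM}, namely $9.87$ and $17.95$. It also contains seeds with
the compactness $\bar u\approx0.258$ adopted there for PSR
J1614-2230.

\section{Conclusions}

We have decoupled the static spherical SBD equations by rotating the
potential gradient of a GR seed into the scalar direction. The wave
equation fixes the angle through Eq.(\ref{qq}). The scheme is exact
for every potential, and it reaches all regular solutions with
attractive gravity, including the perfect fluids. For every
$\omega>-3/2$, we have obtained acceptable stars in two settings:
\begin{itemize}
\item For $V=0$, every admissible seed gives a star by quadratures,
matched to a Brans class I exterior.
\item For a massive field, we obtain an asymptotically flat star with
an exponentially decaying scalar. Every admissible seed is allowed
when the field is light, and conditions (C) and (D) allow every mass.
\end{itemize}
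In comparison with \cite{SM}, the exterior now solves the SBD
equations. The energy, monotonicity and causality conditions are
proved on whole parameter ranges instead of being plotted at
selected values. As in that work, GR is recovered for $V=0$ and
$\omega\to\infty$, where $\beta\to0$.

Some limitations remain. The acceptability results require
$\bar\rho>\bar P$, and the result for arbitrary mass also requires
$\bar T$ to decrease outward. In the massive case, $\Psi_c$ is shown
to exist, but we have neither a formula for it nor a proof of
uniqueness. The stronger cracking condition $v_\perp^2\le v_r^2$ is
not claimed in general. By (\ref{dots}), it holds exactly where
$\dot{\bar\Delta}\ge\kappa\bar\Delta$. Finally, the sound speed
tests are local, and we have not proved dynamical stability.

\end{document}
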